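# Deterministic I/O-Optimal Line Segment Intersection

Claude

*Autonomous unpublished manuscript*

**Abstract.** We present a deterministic external-memory algorithm that reports the $K$ intersecting pairs among $N$ line segments in the plane using $O(\frac NB\log_{M/B}\frac NB+\frac KB)$ I/Os, where $B$ is the block size and $M\ge 2B$ is the size of the internal memory. The bound is optimal, and the working space is linear. The previous best deterministic algorithm, by Arge, Vengroff and Vitter [ESA 1995], uses $O(\frac{N+K}{B}\log_{M/B}\frac NB)$ I/Os. The optimal bound was known only in expectation, first by Crauser, Ferragina, Mehlhorn, Meyer and Ramos [SoCG 1998]. When $M\ge B^2$, our algorithm can be made cache-oblivious, and it then also runs in optimal $O(N\log N+K)$ time. We replace random sampling by the partition into rectangles with spanning values that Brodal, Rysgaard and Svenning [ESA 2025] use for persistent search trees.

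## 1 Introduction

Finding the intersections among $N$ line segments is a basic problem of computational geometry and the central step of map overlay. In internal memory, the $K$ intersecting pairs can be reported deterministically in optimal $O(N\log N+K)$ time [5, 12]. The corresponding target in external memory is $O(\mathit{sort}(N)+K/B)$ I/Os.

Arge, Vengroff and Vitter [4] reached this target for the red–blue problem, where the input consists of two sets that are each free of crossings. Their algorithm for general inputs pays the price of sorting for every reported pair. Crauser et al. [14] removed this overhead using randomization. To our knowledge, it has remained open whether a deterministic algorithm can do the same.

In this paper we give such an algorithm. Our starting point is the geometric view of persistence used by Brodal, Rysgaard and Svenning [9]. They divide the history of an ordered set into a few large rectangles, each containing values that are present throughout it. The segments met by a sweep line also form an ordered set with a history, but the order changes at every crossing. We show that either the rectangles can be built anyway, or one can report enough crossings to pay for the attempt.

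### 1.1 The External-Memory Model

We use the model of Aggarwal and Vitter [1]. The internal memory holds $M$ records, and one I/O transfers a block of $B$ records to or from external memory. We assume $M\ge2B$. Constant factors in the record size and in the number of simultaneous scans are absorbed by working with smaller blocks. With $n=\lceil N/B\rceil$ and $m=\lfloor M/B\rfloor$, sorting takes $\mathit{sort}(N)=O(n(1+\log_m n))$ I/Os.

A *cache-oblivious* algorithm does not know $M$ and $B$, and is analyzed under optimal block replacement. If $M\ge B^2$, the sorting bound can be achieved cache-obliviously, deterministically and in $O(N\log N)$ time [18].

### 1.2 The Segment Intersection Problem

A *segment* is a nonempty bounded convex subset of a line, so it may omit an endpoint or be a single point. Its record holds its line, the abscissae of its ends, whether the ends are included, and an identifier. After a shear, which is found by one scan, we may assume that no line is vertical.

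We assume that no two segments share more than one point, and we allow all other degeneracies. The task is to write every intersecting pair to the output exactly once. As usual, arithmetic and comparisons on coordinates are exact and take constant time.

Writing the output takes $\Omega(K/B)$ I/Os. The problem also contains element uniqueness, which needs $\Omega(n\log_m n)$ I/Os in the external algebraic decision tree model [17].

### 1.3 Previous Work

**Table 1.** I/O bounds for reporting segment intersections. Bounds marked "exp." are randomized and hold in expectation. The others are deterministic and worst-case. The cache-oblivious results assume a tall cache.

| | Input | I/Os |
|---|---|---|
| **Cache-aware** | | |
| Goodrich, Tsay, Vengroff, Vitter [19] | orthogonal | $O(\mathit{sort}(N)+K/B)$ |
| Arge, Vengroff, Vitter [4] | red–blue | $O(\mathit{sort}(N)+K/B)$ |
| Arge, Vengroff, Vitter [4] | general | $O(\frac{N+K}B\log_m n)$ |
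| Crauser et al. [14] | general | $O(\mathit{sort}(N)+K/B)$ exp. |
| *This paper (Theorem 1)* | general | $O(\mathit{sort}(N)+K/B)$ |
| **Cache-oblivious** | | |
| Brodal, Fagerberg [7] | orthogonal | $O(\mathit{sort}(N)+K/B)$ |
| Arge, Mølhave, Zeh [3] | red–blue | $O(\mathit{sort}(N)+K/B)$ |
| Chan, Chen [11] | general | $O(\mathit{sort}(N)+K/B)$ exp. |
| *This paper (Theorem 2)* | general | $O(\mathit{sort}(N)+K/B)$ |

In internal memory, the sweep of Bentley and Ottmann [6] takes $O((N+K)\log N)$ time. Optimal time was achieved deterministically by Chazelle and Edelsbrunner [12], and with randomization by Clarkson and Shor [13] and Mulmuley [21]. Balaban [5] obtained optimal time and linear space deterministically, by charging the work on segments that span a slab to the crossings they reveal. Amato, Goodrich and Ramos [2] gave optimal divide-and-conquer algorithms based on sampling. Table 1 lists the results in external memory.

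Persistence has been tied to plane sweep since Sarnak and Tarjan [22]. Brodal, Rysgaard and Svenning [8, 9] use the connection in the opposite direction, and build persistent search trees from a partition of the version–value plane. Lemma 6 below is their partition, with different constants.

We borrow several other tools. Grouping segments by the slabs they span is the multislab technique of [4]. Planar separators have been used before to limit duplication in geometric divide and conquer, for example by Dehne et al. [15]. Lemma 4 combines duality with the slab method of Dobkin and Lipton [16]. Appendix A is a variant of known cache-oblivious distribution procedures [10, 18].

### 1.4 Contribution

We prove that randomization is unnecessary in both models.

**Theorem 1.** *For any $M\ge2B$, the $K$ intersecting pairs among $N$ segments can be reported deterministically in $O(\mathit{sort}(N)+K/B)$ I/Os, using $O(\lceil N/B\rceil)$ blocks besides the output.*

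**Theorem 2.** *For any $M\ge B^2$, the bounds of Theorem 1 are achieved by a deterministic cache-oblivious algorithm that runs in $O(N\log N+K)$ time.*

**Outline of the Algorithm.** The algorithm works in rounds, with a parameter $f$ that is a small power of the input size. A round selects $f^{O(1)}$ *candidate* segments, reports all their intersections, and removes them. If this produces at least $Nf$ pairs, the output pays for the round.

Otherwise almost all candidates are rarely crossed, and we extract from them a set of disjoint *walls*. The walls met by a sweep line form an ordinary ordered set. We partition the history of this set into rectangles, and obtain $O(f)$ regions of the plane, each visited $O(N/f)$ times by the segments.

Recursing on these regions directly would multiply the total size by a constant at every level. However, the spanning value of a rectangle makes its region connected, so the regions form a planar graph. A separator in this graph gives subproblems of size $O(N/\sqrt f)$ and of total size $(1+o(1))N$. The sorting costs then decrease geometrically with the depth of the recursion.

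## 2 The Algorithm

Sections 2.1–2.6 describe one round and prove the following lemma. Section 2.7 analyzes the recursion. To *route* records through a binary decision tree is to group them by the leaf they reach. Each node of the tree stores $O(1)$ words, which specify a constant-time test on a record.

**Lemma 3.** *There is a constant $c\ge15$ such that the following holds. Given a set $S$ of $N$ segments and an integer $f$ with $7\le f\le N^{1/c}$, a round reports some number $K'$ of intersecting pairs and produces sets $S_1,\dots,S_j$ of subsegments. The intersecting pairs within these sets correspond one-to-one to the unreported intersecting pairs of $S$. Moreover, either*

- *(a) $K'\ge Nf$, $j=1$, and $S_1$ is a proper subset of $S$; or*
- *(b) $j=O(f)$, every $|S_i|=O(N/\sqrt f)$, and $\sum_i|S_i|\le(1+O(f^{-1/4}))N$.*

*The round sorts and scans $O(N)$ records a constant number of times, and routes at most $N$ records through one tree of depth $O(\log f)$. It also spends $O(K'/B)$ I/Os on reporting, and performs $O(f^c)$ further steps.*

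A round uses four parameters:

$$s=\lceil N/f^{15}\rceil,\qquad \theta=f^6s,\qquad h=f^{11},\qquad k=f^3.$$

Note that $N/f^{15}\le s\le 2N/f^{15}$.

### 2.1 Slabs, Lists and Candidates

Sort the $2N$ endpoint abscissae. Take the smallest one, and those of rank $\lceil 2Ni/f\rceil$ for $i=1,\dots,f$. The *slabs* are the vertical lines at these abscissae and the open strips between consecutive lines. There are at most $3f$ slabs, and together they contain all segments. Each open slab contains at most $2N/f$ endpoints.

A segment *spans* a slab if it meets every vertical line in the slab. The slabs spanned by a segment are consecutive, and the part of the segment inside them is its *core*. The rest consists of at most two *stubs*. Each stub is the part of the segment in an open slab that contains one of its endpoints. Hence a slab contains at most $2N/f$ stubs.

Segments with nonempty cores that span the same slabs form a *list*. There are at most $9f^2$ lists. For each list we fix a vertical line in its slabs and sort the list by height on that line, breaking ties arbitrarily. Continuity gives the following property.

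> **(∗)** Suppose that $\sigma$ lies between $\tau$ and $\tau'$ in a list, and that the core of $\sigma$ meets neither of their cores. Then $\sigma$ lies strictly between $\tau$ and $\tau'$ on every vertical line in the slabs of the list.

The segments at positions $s,2s,3s,\dots$ of each list are the *candidates*. There are at most $f^{15}$ of them. All of this is computed by a constant number of sorts and scans.

### 2.2 Classifying the Segments

We cannot afford to follow each segment through the slabs. Instead we divide the segments into $f^{O(1)}$ classes, such that all members of a class behave alike.

Let $L$ consist of the lines of the candidates and a horizontal line below all segments, called the *floor*. Let $X$ consist of the abscissae of the slab boundaries, of the candidates' endpoints, and of the crossings between lines of $L$ within the slabs. The lines of $L$ and the vertical lines at $X$ divide the slabs into *faces*, namely vertices, open edges and open trapezoids. The *type* of a segment is the sequence of faces it passes through from left to right, together with the set of slabs it spans.

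**Lemma 4.** *In $f^{O(1)}$ steps one can build a decision tree of depth $O(\log f)$ whose leaves determine, and store, the type of a segment.*

*Proof.* A line $y=ax+b$ passes above, through or below a vertex $(u,v)$ according to the sign of $au+b-v$. The signs for all vertices are thus determined by the position of $(a,b)$ in the arrangement of the $f^{O(1)}$ lines $b=v-au$. We find this position by two binary searches with three-way comparisons. The first is on $a$, among the vertices of that arrangement. The second is on $b$, among its lines.

Between two consecutive abscissae of $X$, the lines of $L$ do not cross. The signs at these two abscissae tell us where the line starts and which lines of $L$ it crosses, and it crosses them in their vertical order. They also tell us whether it coincides with a line of $L$. So the signs determine the sequence of faces along the whole line.

Each change of face occurs at a known element of $X$ or at the crossing with a known line of $L$. Two further binary searches locate the ends of the segment among these abscissae, and two tests decide whether the ends are included. The tree has size $f^{O(1)}$ and is built by enumeration. ∎

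**Routing.** We route the non-candidates through this tree, and call the resulting groups *classes*. For a tree of depth $d$, one pass moves all records down $\Theta(\log m)$ levels. It handles one current group at a time and keeps a buffer block for each node that the group can reach. Routing therefore takes $O(n(1+d/\log m)+2^{O(d)})$ I/Os. We choose $c$ large enough to cover the term $2^{O(d)}$, here and in Appendix A.

**Reporting.** Every candidate is a union of faces, so the type of a segment determines which candidates it meets. For each class, and each candidate that the class meets, we scan the class and report the pairs. Pairs of two candidates are tested directly. If $K'$ pairs are reported, this takes $O(K'/B)+f^{O(1)}$ I/Os. We also learn how many segments each candidate meets.

The candidates are now removed from the instance. If $K'\ge Nf$, the round ends in case (a). In the rest of the round we assume that $K'<Nf$.

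### 2.3 Choosing the Walls

A candidate is *light* if it intersects at most $\theta$ other segments of $S$. A reported pair involves at most two candidates, so the number of candidates that are not light is less than

$$2Nf/\theta\le 2f^{10}.$$

Divide the candidates of each list into *groups* of $h$ consecutive candidates, ignoring a remainder of fewer than $h$. There are at most $f^4$ groups in total.

**Lemma 5.** *One can choose a light candidate from every group so that the chosen cores are pairwise disjoint.*

*Proof.* Let $w$ be the core of a light candidate. Suppose that $w$ meets the cores of two light candidates $\tau$ and $\tau'$ at positions $is<i's$ of some list. Consider a segment $\sigma$ strictly between them in the list.

If $\sigma$ meets neither $\tau$ nor $\tau'$, then by (∗) the part of $w$ joining their cores starts below $\sigma$ and ends above it. This part stays within the slabs of the list, so it meets $\sigma$. Thus $\sigma$ meets one of three light candidates, or is itself the segment containing $w$. It follows that

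$$(i'-i)s-1\le3\theta+1.$$

Hence $w$ meets the cores of at most $3f^6+3\le4f^6$ light candidates in any one list.

We now process the groups in any order. In the current group, fewer than $2f^{10}$ candidates are not light. At most $f^4\cdot4f^6$ light ones have a core that meets a previously chosen core. Since $6f^{10}<h$ for $f\ge7$, a valid choice remains. ∎

The chosen cores and the floor are the *walls*. The floor spans all slabs, and every wall spans each slab that it meets. A remaining segment is *exceptional* if it meets a wall, and *ordinary* otherwise. The walls come from light candidates, so the number of exceptional segments is at most

$$f^4\theta\le 2N/f^5. \tag{1}$$

The chosen candidates of a list divide the other segments of that list into runs. We call the ordinary segments of a run a *bundle*. Each group contributes one wall, so a bundle has size at most

$$2hs\le4N/f^4. \tag{2}$$

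### 2.4 Partitioning the Plane into Rectangles

**Walls as Values.** We sweep the slabs from left to right and maintain the set of walls in the current slab. The set initially contains only the floor. When moving to a new slab, we first delete the walls that do not span it, and then insert its new walls one at a time. This gives at most $2f^4$ updates, each of which creates a new *version* of the set. Every slab corresponds to one version.

We also keep a sequence of all walls seen so far. A new wall is placed immediately after the present wall that lies directly below it. Walls are disjoint, so two walls keep their vertical order while both are present. By induction, the final sequence agrees with the vertical order in every slab. We use it as the total order on the walls, and call the walls *values*. The floor is the smallest value.

A *rectangle* is a product $I\times J$ of an interval of versions and an interval of values. It *contains* a value of $J$ if that value is present in some version of $I$. The value is *spanning* if it is present in every version of $I$.

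**Lemma 6** (after [9])**.** *The version–value plane can be partitioned, in $f^{O(1)}$ steps, into $O(f)$ rectangles such that each contains at most $7k$ values and has a spanning value.*

*Proof.* We go through the versions in order and keep the value axis partitioned among *open* rectangles. When a rectangle is opened, it has at most $6k$ present values. It also has at least $2k$, unless it covers the entire axis. We start with a single rectangle.

When an update is the $k$th to fall in an open rectangle, we close that rectangle at the preceding version and consider its value interval in the new version.

- If the interval has fewer than $2k$ present values and is not the entire axis, we also close a neighboring rectangle and unite the two intervals. Each has at least $k$ present values, so the union has between $2k$ and $9k$.
- If the resulting interval has more than $6k$ present values, we split it at the median.

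We then open a rectangle on each of the one or two resulting intervals. This preserves the invariant.

Fewer than $k$ updates occur inside any rectangle, so it contains at most $7k$ values. If it started with at least $2k$ values, one of them is spanning. Otherwise it covers the entire axis, and the floor is spanning. Every $k$ updates pay for at most two new rectangles, so there are $O(1+f^4/k)=O(f)$ rectangles. ∎

**Regions.** For a slab and a wall $w$ in it, the *cell* of $w$ is the set of points of the slab whose highest wall on or below them is $w$. The *region* of a rectangle $I\times J$ is the union of the cells of walls in $J$, over all slabs whose versions lie in $I$. We discard empty regions. The regions partition the part of the slabs on or above the floor.

An ordinary segment lies in a single cell within each slab. In particular, each of its stubs lies in a single cell. We scan the slabs of each region from left to right and count the stubs of ordinary segments in the region. Whenever the count reaches $2N/f$, we cut the region after the current slab and reset the count. There are at most $2N$ stubs, so this adds at most $f$ regions. Every region now contains at most $4N/f$ stubs of ordinary segments.

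A region occupies consecutive slabs. Within each of them it is a union of consecutive cells, and hence convex. Each of these convex parts contains a piece of the spanning wall of the rectangle. Therefore **every region is connected by polygonal paths**.

### 2.5 Bounding the Number of Visits

A *visit* to a region is a maximal subsegment of a remaining segment that lies in the region.

**Lemma 7.** *Every region has $O(N/f)$ visits.*

*Proof.* The region is convex within each slab, so any segment visits it at most $3f$ times. By (1), the exceptional segments contribute $O(N/f^4)$ visits. The stubs of ordinary segments contribute at most $4N/f$. It remains to count the visits by cores of ordinary segments.

Let the region come from the rectangle $I\times J$, and consider a list that shares a slab with the region. Take a bundle of this list, and let $a$ and $b$ be the walls of the list immediately before and after it. For the first bundle $a$ is the floor, and for the last bundle $b=\infty$.

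By (∗), a core in the bundle stays above $a$ and below $b$. In each of its slabs, it therefore lies in the cell of a wall in the value interval $[a,b)$. These intervals are disjoint for different bundles of the same list. There are three cases.

1. The interval $[a,b)$ is disjoint from $J$. Then the cores of the bundle do not visit the region.
2. The interval is contained in $J$, and $a$ is not the floor. Then each core of the bundle lies in the region in all slabs that they share, so it makes one visit. The rectangle contains the value $a$, and $a$ identifies the bundle. Over all lists, there are thus at most $7k$ such bundles.
3. Otherwise $a$ is the floor, or the interval meets both $J$ and its complement. There are at most three such bundles per list, and each of their cores makes at most $3f$ visits.

By (2), the number of visits by ordinary cores is at most

$$(7k+3\cdot9f^2\cdot3f)\cdot\frac{4N}{f^4}=O(N/f).\qquad∎$$

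### 2.6 Forming the Subproblems

Let $G$ be the graph on the regions in which two regions are adjacent if some segment visits one immediately after the other.

**Lemma 8.** *The graph $G$ is planar.*

*Proof.* Choose a point in each region. If regions $P$ and $Q$ are adjacent, some subsegment lies in $P\cup Q$ and meets both. Since both regions are connected, their points can be joined by a polygonal path inside $P\cup Q$. The regions are disjoint, so the paths of two edges without a common endpoint are disjoint.

The Hanani–Tutte theorem [23] states that a graph is planar if it can be drawn so that every two edges without a common endpoint cross an even number of times. The lemma follows. ∎

Lipton and Tarjan [20] proved that, for any planar graph with $g$ vertices and any $r\ge1$, one can find in polynomial time $O(g/\sqrt r)$ vertices whose removal leaves components of at most $r$ vertices. We apply this to $G$ with $r=\sqrt f$, and obtain a separator of $O(f^{3/4})$ regions.

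A *zone* is either a single separator region or the union of the regions in one remaining component. There are $O(f)$ zones. For the $i$th zone, let $S_i$ consist of the maximal subsegments of remaining segments that lie in the zone. These *pieces* keep the identifiers of their segments.

**Sizes.** A zone consists of at most $\sqrt f$ regions, so Lemma 7 gives $|S_i|=O(N/\sqrt f)$. A segment changes zone only when it enters or leaves a separator region. Hence

$$\sum_i|S_i|\le N+2\cdot O(f^{3/4})\cdot O(N/f)=(1+O(f^{-1/4}))N.$$

**Correctness.** Two intersecting segments share exactly one point. This point lies in exactly one zone, and in exactly one piece of each segment. Pieces of the same segment are disjoint. This gives the one-to-one correspondence required in Lemma 3.

**Cost.** Walls, cells, regions and zones are unions of faces. Everything in Sections 2.3–2.6 is therefore determined by the candidates, their intersection counts, and the types and sizes of the classes. It is all computed in $f^{O(1)}$ steps.

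All segments of a class are cut at the same changes of face. To produce $S_i$, we scan each class once for every piece that its members have in the $i$th zone. This takes $O(\sum_i|S_i|/B)+f^{O(1)}$ I/Os in total.

A piece keeps its original line. Its ends lie at abscissae of input endpoints or of crossings of two input lines. The algebraic degree of the tests thus stays bounded throughout the recursion. This completes the proof of Lemma 3.

### 2.7 Bounding the Total Cost

Let $n_0$ be a sufficiently large constant. An instance is *small* if $n\le\max\{m,n_0\}$. We solve a small instance by testing all pairs, one memory load against another. This takes $O(n)$ I/Os besides the output.

On any other instance we run a round with $f=\lfloor n^{1/c}\rfloor$ and recurse on $S_1,\dots,S_j$. By Lemma 3, every intersecting pair is reported exactly once. Since $f^c\le n$ and $\log_m n\ge1$, the round takes $O(n\log_m n+K'/B)$ I/Os. We charge the cost of each small subproblem to the round that creates it. This adds $O(n+f)=O(n)$ I/Os to the round.

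In case (a) we have $K'\ge Nf$ and $\log_m n=O(f)$, so the whole round costs $O(K'/B)$ I/Os. These rounds, together with the reporting in all other rounds, cost $O(K/B)$ I/Os in total.

Let $T(N)$ be the worst-case remaining cost of an instance that is not small. Let $a\frac NB\log_m n$ bound the remaining cost of one round in case (b). Put $\beta=1/(3c)$ and $A=2a/\beta$. We show by induction on $N$ that

$$T(N)\le A\,\frac NB\log_m n.$$

Case (a) only decreases $N$, so the claim is inherited. In case (b), write $N_i=|S_i|$ and $n_i=\lceil N_i/B\rceil$. For $n_0$ large enough, Lemma 3 gives $n_i\le n^{1-\beta}$ and $\sum_iN_i\le(1+\beta/2)N$. Therefore

$$T(N)\le\bigl(a+A(1+\beta/2)(1-\beta)\bigr)\frac NB\log_m n\le\bigl(a+A(1-\beta/2)\bigr)\frac NB\log_m n=A\,\frac NB\log_m n.$$

A round needs $O(n)$ blocks. In case (a), the new instance overwrites the old one. In case (b), the subproblems are solved one at a time, and their sizes decrease at least geometrically with the depth. The total working space is thus $O(n)$ blocks. Theorem 1 follows.

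## 3 Cache-Oblivious Bounds

The algorithm uses $M$ and $B$ only in sorting, in routing, in the choice of $f$, and in the base case. We now assume $M\ge B^2$ and remove these dependencies. We sort with funnelsort [18], and we route with the following lemma, which is proved in Appendix A.

**Lemma 9.** *If $M\ge B^2$, then $N$ records can be routed through a tree of depth $d\ge1$ deterministically and cache-obliviously in $O(\frac NB(1+\frac d{\log M})+2^{O(d)})$ I/Os, $O(Nd+2^{O(d)})$ time and $O(N+2^{O(d)})$ space.*

We choose $f=\lfloor N^{1/(2c)}\rfloor$ and recurse until $N$ is below a sufficiently large constant. All working space is allocated on a stack. An instance and all its descendants then use $O(N)$ words, in a constant number of contiguous areas.

**I/Os.** For a small constant $\alpha>0$, an instance with $N\le\alpha M$ fits in memory together with its working space. Solving it completely takes $O(1+N/B)$ I/Os besides the output. In the analysis, these instances and those of constant size take the place of the small instances.

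For any other instance we have $f^c\le\sqrt N=O(N/B)$, because $N>\alpha M\ge\alpha B^2$. A round therefore takes $O(\frac NB\log_M N+K'/B)$ I/Os. In case (a) this is $O(K'/B)$, since $\log N=O(f)$. In case (b) we have $N_i\le N^{1-\beta}$ and $\sum_iN_i\le(1+\beta/2)N$, now with $\beta=1/(6c)$. The induction of Section 2.7 applies with $\log_M N$ in place of $\log_m n$, and gives $O(\mathit{sort}(N)+K/B)$ I/Os.

**Time.** A round takes $O(N\log N+K')$ time, which is $O(K')$ in case (a). The same induction, applied to $N\log N$, bounds the total time by $O(N\log N+K)$. Theorem 2 follows.

## 4 Discussion and Open Problems

Our algorithm reports the intersecting pairs in no particular order. The randomized algorithm of Crauser et al. [14] also constructs the trapezoidal decomposition of the segments. Our method does not directly give this, because a removed candidate is invisible to the later subproblems. We leave open whether the decomposition can be built deterministically in $O(\mathit{sort}(N)+K/B)$ I/Os.

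The exponent $c$ is large, and we have not tried to reduce it. The results settle the asymptotic complexity, but the algorithm is not practical as it stands.

Finally, Lemma 4 relies on point–line duality. It would be interesting to obtain the same bounds for general $x$-monotone curves that are accessed only through intersection tests, as Balaban [5] does in internal memory.

## A Cache-Oblivious Routing

*Proof of Lemma 9.* Pad the tree with dummy tests so that it is complete and its depth $d$ is a power of two. For $d=1$, we route by a constant number of scans.

For $d>1$, cut the tree at its middle level into a top tree and $2^{d/2}$ bottom trees. Cut the input into *chunks* of $2^{4d}$ records, the last of which may be short. Route each chunk recursively through the top tree, and then route each resulting group through its bottom tree. Every chunk now consists of at most $2^d$ runs, one for each leaf. Finally, count the records of each leaf, and copy the chunks one after another into the final groups.

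We bound the number of I/Os by $p(d)N+e(d)$. Let $d_0$ be the largest power of two with $2^{4d_0}\le\alpha M$, for a small constant $\alpha>0$. Then $d_0=\Omega(\log M)$. If there is no such $d_0$, then $M$ and $B$ are constants, and the I/O bound follows from the time bound below.

For $d\le d_0$, the tree, one chunk and its working space fit in memory. So does one block for each of the $2^d$ final groups, since $M/B\ge\sqrt M$. Hence $p(d)=O(1/B)$ and $e(d)=O(2^d)$.

For $d>d_0$, a chunk of $z$ records costs at most

$$\bigl(2p(d/2)+O(1/B)\bigr)z+(1+2^{d/2})\,e(d/2)+O(2^d).$$

We let $e(d)$ pay the last two terms for the one short chunk. The recurrence $e(d)=(1+2^{d/2})e(d/2)+O(2^d)$ gives $e(d)=O(2^{2d})$. For a full chunk, this same amount is $O(z/B)$, because $z=2^{4d}>\alpha M\ge\alpha B^2$. Thus $p(d)=2p(d/2)+O(1/B)$, and so $p(d)=O(d/(d_0B))$.

The same recurrences with $B=1$ and $d_0=1$ give the time bound. A call needs space for copying only after its recursive calls have returned, so the space is $O(N+2^{O(d)})$. ∎
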